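\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varpi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Gev}{G_{\bar0}}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title{Modular characters of exceptional supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
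\keywords{Exceptional supergroups, irreducible characters, Jantzen filtration.}
\subjclass[2020]{Primary 20G05, 17B25}

\begin{document}

\begin{abstract}
We determine the characters and dimensions of all simple modules of the supergroup $\D$ in odd characteristic. For $G(3)$ and $F(3|1)$ in characteristic $p>3$, we express the irreducible characters through those of $G_2$ and $\mathrm{Spin}_7$, outside a set of highest weights of codimension three modulo $p$. We also classify the simple modules of $F(3|1)$ for every odd prime.
\end{abstract}

\maketitle

\section*{Introduction}

Over the complex numbers, the finite-dimensional simple modules of the exceptional Lie superalgebras $\D$, $G(3)$ and $F(3|1)$ are well understood. Kac \cite{Kac} found the typical characters, and the atypical ones can be found in \cite{Ge,Ma,SZ}. For the category $\OO$ of $\D$, see \cite{CW}.

Let $G$ be a simply connected supergroup of one of these types over an algebraically closed field $k$ of characteristic $p>2$. Cheng, Shu and Wang \cite{CSW} used odd reflections to list the highest weights of the simple $G$-modules, leaving aside $F(3|1)$ for $p=3$, and they raised the problem of understanding the characters. For supergroups and Lie superalgebras of type I, the Kac functor reduces typical modular representations to the even part \cite{Zh,Sh2}. The exceptional supergroups have no such functor. Pan and Shu \cite{PS} proved a sum formula and a linkage principle for their baby Verma modules, under restrictions on $p$. For small quantum groups, Vay \cite{Va} obtained the irreducible character when just one factor of the Shapovalov determinant, even or odd, vanishes. We know of no earlier determination of the modular irreducible characters of an exceptional supergroup.

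\vspace{3mm}

In this paper we strengthen the classification of \cite{CSW} by computing characters. A tensor product theorem reduces the problem to $p^{\operatorname{rank}G}$ restricted highest weights. Our results are as follows.
\begin{enumerate}
\item For $\D$, with any $p>2$ and any $\zeta\in k\setminus\{0,-1\}$, we give closed formulas for the character and dimension of \emph{every} simple module (Theorem~\ref{thm:D}).
\item For $G(3)$ and $F(3|1)$, with any $p>3$, we give formulas in terms of the irreducible characters of $G_2$ and $\mathrm{Spin}_7$ (Theorems~\ref{thm:main} and~\ref{thm:wall}). They cover all highest weights $\la$ with $\la+\rho$ regular modulo $p$. In total, they cover all but $O(1)$ of the $p^3$ restricted weights of $G(3)$, and all but $O(p)$ of the $p^4$ restricted weights of $F(3|1)$ (Theorem~\ref{thm:count}). We do not settle the remaining weights.
\item We classify the simple modules of $F(3|1)$ for all $p>2$ (Theorem~\ref{thm:F}). Besides the case $p=3$, this supplies two families which are missing from the list in the arXiv version of \cite{CSW}.
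\end{enumerate}

Our approach is to induce a \emph{simple} module from the maximal parabolic subalgebra with purely even Levi factor. Su and Zhang \cite{SZ} studied the Jantzen filtrations of such modules over $\mathbb C$. We use their restricted analogues, and compute with the rank one intertwiners of \cite{AJS,PS}. Since the nilradical has just one even root, the filtration has at most three layers when at most one positive isotropic root is orthogonal to $\la+\rho$. The sum formula then gives the difference between the characters of the head and the socle. These two characters are symmetric about different points, and so each can be recovered from the difference. The outcome is a modular analogue of the formula of Bernstein and Leites \cite{BL}. More singular weights are then reached from their neighbours.

\vspace{3mm}

Section~\ref{sec:res} introduces restricted weights. Section~\ref{sec:char} proves the character formulas common to the three types. Section~\ref{sec:D} treats $\D$, and Section~\ref{sec:GF} treats $G(3)$ and $F(3|1)$.

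\section{Restricted representations of exceptional supergroups}\label{sec:res}

\subsection{Weights and roots}

Let $G$ be a simply connected Chevalley supergroup of exceptional type \cite{FG,Ga}, with Lie superalgebra $\g$. Then $\Gev=SL_2\times G'$ and $\g_{\bar1}=k^2\boxtimes V$. Put $N=\dim V$. Let $\vp$ be the fundamental weight of the factor $SL_2$, let $\theta=2\vp$, and let $s$ be the reflection in $\theta$. In the coordinates of \cite{CSW} we have
\[
\begin{array}{c|c|c|c|c}
 &G'&N&\vp&\text{weights of }V\\ \hline
\D&SL_2\times SL_2&4&\delta&\pm\ep_1\pm\ep_2\\
G(3)&G_2&7&\delta&0,\ \pm\ep_1,\ \pm\ep_2,\ \pm\ep_3\\
F(3|1)&\mathrm{Spin}_7&8&\frac12\delta&\frac12(\pm\ep_1\pm\ep_2\pm\ep_3)
\end{array}
\]
The weight lattice is $X=\Z\vp\oplus X'$ and the Weyl group is $W=\langle s\rangle\times W'$. Here and below $X',W',\rho',\g'$ refer to $G'$. Note that $-1\in W'$. The \emph{degree} of a weight is its coefficient of $\vp$. The standard positive roots are those of $G'$, the root $\theta$, and the odd roots $\vp+\ep$ with $\ep$ a weight of $V$. The Weyl vector is $\rho=(1-N/2)\vp+\rho'$.

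We use the following $k$-valued bilinear form, in which $\delta$ is orthogonal to every $\ep_i$.
\begin{itemize}
\item For $\D$: $(\delta,\delta)=-1-\zeta$, $(\ep_1,\ep_1)=1$, $(\ep_2,\ep_2)=\zeta$, $(\ep_1,\ep_2)=0$.
\item For $G(3)$, where $\sum\ep_i=0$: $(\delta,\delta)=-2$, $(\ep_i,\ep_i)=2$, and $(\ep_i,\ep_j)=-1$ for $i\ne j$.
\item For $F(3|1)$: $(\delta,\delta)=-3$, and the $\ep_i$ are orthonormal.
\end{itemize}
The roots $\beta=\vp+\ep$ with $\ep\neq0$ are isotropic. Their root vectors can be scaled so that $\nu([e_\beta,f_\beta])=(\nu,\beta)$ for $\nu\in X$. This holds for $p=3$ too, although the form may then be degenerate.

Let $L(\la)$ be the simple $\Dist(G)$-module of highest weight $\la\in X$. Up to parity, the simple $G$-modules are the finite-dimensional $L(\la)$; see \cite{SW} and \cite[\S1]{CSW}. We take the parity of a weight vector to be its degree modulo $2$. Throughout we write
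\begin{equation}\label{eq:coord}
\la+\rho=d\vp+\mu\quad(\mu\in X'),\qquad h=\deg\la=d-1+N/2 .
\end{equation}
Thus $d\in\frac12+\Z$ for $G(3)$, and $d\in\Z$ otherwise.

\subsection{Odd reflections}

Put $r=\lfloor N/2\rfloor$, and let $\beta_1,\dots,\beta_r$ be the sequence
\begin{align*}
\D:&\quad \delta-\ep_1-\ep_2,\ \ \delta+\ep_1-\ep_2;\\
G(3):&\quad \delta+\ep_3,\ \ \delta-\ep_2,\ \ \delta-\ep_1;\\
F(3|1):&\quad \tfrac12(\delta-\ep_1-\ep_2-\ep_3),\ \ \tfrac12(\delta-\ep_1-\ep_2+\ep_3),\\
&\quad \tfrac12(\delta-\ep_1+\ep_2-\ep_3),\ \ \tfrac12(\delta-\ep_1+\ep_2+\ep_3).
\end{align*}
It contains one root from each isotropic pair $\vp\pm\ep$. The odd reflections in these roots lead from the standard positive system to one in which $\theta$ or $\theta/2$ is simple \cite{CSW}. The successive highest weights of $L(\la)$ are $\la^0=\la$ and
\[
\la^j=\begin{cases}\la^{j-1}&\text{if }(\la^{j-1},\beta_j)=0,\\ \la^{j-1}-\beta_j&\text{otherwise.}\end{cases}
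\]
In the first case the highest weight vector is unchanged, and we call step $j$ \emph{stationary}. In the second case it is multiplied by $f_{\beta_j}$. Step $j$ adds $\beta_j$ to the Weyl vector, which is orthogonal to $\beta_j$ at that moment. Hence step $j$ is stationary if and only if
\begin{equation}\label{eq:stat}
\Big(\la+\rho+\sum_{l<j,\ l\text{ stationary}}\beta_l,\ \beta_j\Big)=0 .
\end{equation}
Let $i(\la)$ be the number of stationary steps. It depends only on $\la$ modulo $pX$, and $\deg\la^r=h-r+i(\la)$.

We call $\la$ \emph{restricted} if $\mu-\rho'$ is a restricted dominant weight of $G'$ and $0\le\deg\la^r<p$. The last condition is equivalent to
\begin{equation}\label{eq:res}
0<d+i(\la)\le p .
\end{equation}
Each coset of $pX$ contains exactly one restricted weight.

\subsection{Tensor products}

Part (1) of the next proposition is the odd reflection criterion of \cite{CSW}, with one sequence of reflections. Results like part (2) appear in \cite{Ku,SW,Sh1}. We include a proof because our restricted weights can have degree at least $p$.

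\begin{prop}\label{prop:st}
Let $p>2$.
\begin{enumerate}
\item $L(\la)$ is finite dimensional if and only if $\la$ is $G'$-dominant and $h+i(\la)\ge r$. Equivalently, $\la=\la_0+p\nu$ with $\la_0$ restricted and $\nu$ dominant for $\Gev$.
\item In that case $L(\la_0)$ is simple over the restricted enveloping algebra $u(\g)$, and $L(\la)\cong L(\la_0)\otimes L_{\bar0}(\nu)^{[1]}$. The second factor is the Frobenius twist of the simple $\Gev$-module of highest weight $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\in L(\la)$ be a highest weight vector. For each simple root $\alpha$ of $\Gev$ we have a vector $v_\alpha\in u(\g)v$ which is highest for a positive system with the standard even part in which $\alpha$ or $\alpha/2$ is simple. Its weight $\la_\alpha$ is $\la^r$ if $\alpha=\theta$, and $\la$ otherwise. Put $a_\alpha=\langle\la_\alpha,\alpha^\vee\rangle$.

(1) The condition says that all $a_\alpha\ge0$, which is clearly necessary. Assume that it holds. Under the distribution algebra of the corresponding $SL_2$ or $OSp(1|2)$, the vector $v_\alpha$ generates a simple module, because any singular vector in it is singular for the whole positive system. This module is finite dimensional as $a_\alpha\geq0$. The locally finite vectors for the root $SL_2$ form a $\Dist(G)$-submodule, so they exhaust $L(\la)$. Thus the set of weights of $L(\la)$ is $W$-stable. It lies in finitely many translates of the cone spanned by the negative even roots, so it has finitely many dominant elements. As weight spaces are finite dimensional, so is $L(\la)$.

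(2) First let $\la=\la_0$. The $u(\g)$-socle of $L(\la)$ is $\Gev$-stable, so $L(\la)$ is semisimple over $u(\g)$. The submodule $M=u(\g)v$ is a quotient of a baby Verma module. Hence it is simple and has only scalar endomorphisms. It is stable under the standard Borel subgroup of $\Gev$. A representative of $s_\alpha$ sends $v_\alpha$ to a multiple of $f_\alpha^{(a_\alpha)}v_\alpha$, which lies in $M$ since $a_\alpha<p$. It therefore stabilizes $M=u(\g)v_\alpha$. So $M$ is $\Gev$-stable, and $M=L(\la_0)$.

In general, the $u(\g)$-submodules of $M\otimes L_{\bar0}(\nu)^{[1]}$ have the form $M\otimes M'$. Such a submodule is $\Gev$-stable only if $M'$ is. Hence the tensor product is simple, and its highest weight is $\la$.
\end{proof}

Let $\CC$ be the category of $G_1T$-modules, that is, of finite-dimensional $X$-graded $u(\g)$-modules on which the Cartan subalgebra acts through the grading. By Proposition~\ref{prop:st}, its simple objects $\hL(\la)$ satisfy
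\[
\ch\hL(\la_0+p\nu)=e^{p\nu}\ch L(\la_0)\qquad(\la_0\text{ restricted},\ \nu\in X).
\]
We call $p\deg\nu$ the \emph{centre} of this simple object. Its degrees are symmetric about its centre. A simple object has $W$-invariant character exactly when its highest weight is restricted.

\section{Characters of exceptional supergroups}\label{sec:char}

From now on, except in \S\ref{sec:Flist}, we assume $p>3$ for $G(3)$ and $F(3|1)$. In particular $(\vp,\vp)\ne0$ and $r<p$.

\subsection{Two families of virtual characters}

Put $z=e^\vp$ and $Q=z^p+z^{-p}$. Let $R'$ be the Weyl denominator of $G'$, and set
\[
R=\frac{\prod_{\beta>0\text{ odd}}(e^{\beta/2}+e^{-\beta/2})}{(z-z^{-1})R'} .
\]
For $\mu-\rho'$ dominant, let $E_\mu$ be the simple $G'$-module of highest weight $\mu-\rho'$. Define integers $c_{\mu,\nu}$ by the finite expansion
\[
R'\ch E_\mu=\sum_{\nu\in X'}c_{\mu,\nu}e^\nu .
\]
By the linkage principle \cite[II.6]{Jan}, $c_{\mu,\nu}\ne0$ implies $\nu\in W'\mu+pX'$. Let
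\[
A(d,\nu)=\{\ep\ne0\text{ a weight of }V\mid(d\vp+\nu,\vp+\ep)=0\},
\]
and let $m(d,\nu)=|A(d,\nu)|$. Thus $m(d,\nu)=m(d,\mu)$ whenever $c_{\mu,\nu}\neq0$. We have $A(p-d,\nu)=A(-d,\nu)=-A(d,\nu)$, so $m(d,\nu)$ is even if $d=0$ in $k$. Define
\begin{align*}
\chi(d,\mu)&=R\,(z^d-z^{-d})\sum_\nu c_{\mu,\nu}e^\nu,\\
S(d,\mu)&=R\sum_\nu c_{\mu,\nu}e^\nu\sum_{\ep\in A(d,\nu)}
\Big(\frac{z^d}{1+z^{-1}e^{-\ep}}-\frac{z^{-d}}{1+ze^{-\ep}}\Big).
\end{align*}
Both are $W$-invariant. We omit $\mu$ when it is fixed, and write $m=m(d,\mu)$. For $d\ge1$, expansion in powers of $z^{-1}$ gives
\begin{equation}\label{eq:top}
m\chi(d)-S(d)=\frac{z^{h-1}}{R'}\sum_\nu c_{\mu,\nu}\sum_{\ep\in A(d,\nu)}e^{\nu-\ep}+(\text{lower degrees}).
\end{equation}

The fraction field $\mathcal K$ of $\Z[\frac12X]$ is the direct sum $\mathcal K^s\oplus z^{-p}\mathcal K^s$. Let $\pi$ be the projection onto $\mathcal K^s$. It is $\mathcal K^s$-linear, and
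\begin{equation}\label{eq:pi}
\pi(z^p)=Q,\qquad\pi(1)=1,\qquad\pi(z^{-p})=0,\qquad\pi(z^{-2p})=-1 .
\end{equation}
If all composition factors of $M\in\CC$ have centre $0$ or $-p$, then $\pi(\ch M)$ is the sum of the characters of those of centre $0$.

\subsection{A sum formula}

Decompose $\g=\n^-\oplus(kh_\theta\oplus\g')\oplus\n^+$ by the sign of the degree, where $h_\theta$ is the coroot of $\theta$. The algebras $u(\n^\pm)$ are local Frobenius algebras. Their socles are spanned by elements $\omega^\pm$ of weight $\pm\kappa\vp$, where $\kappa=N+2p-2$. These elements commute with $\g'$.

Let $\OO=k[[t]]$, and let $U$ be the quotient of $U(\g)$ by the $p$-th powers of the even root vectors. Fix $d$ with $0\le d\le p$, and let $E$ be a finite-dimensional $G'_1T'$-module. We define two graded $U\otimes\OO$-modules by parabolic induction from $E\otimes\OO$.
\begin{itemize}
\item For $Z_\OO$, place $E$ in degree $h$, let $\n^+$ act by $0$, and let $h_\theta$ act by $h+t$.
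\item For $Z^-_\OO$, place $E$ in degree $h-\kappa$, let $\n^-$ act by $0$, and let $h_\theta$ act by $h-\kappa+t$.
\end{itemize}
Both are exact in $E$, and there are natural homomorphisms
\[
\phi:Z_\OO\to Z^-_\OO,\quad1\otimes v\mapsto\omega^+\otimes v;\qquad
\psi:Z^-_\OO\to Z_\OO,\quad1\otimes v\mapsto\omega^-\otimes v .
\]
Put $\iota=1$ if $0<d<p$, and $\iota=0$ if $d\in\{0,p\}$.

\begin{lem}\label{lem:sum}
Let $E=E_\mu$ with $\mu-\rho'$ restricted. Then $\psi\phi$ is multiplication by an element of $\OO$ of valuation $m+\iota$. The character of $\coker\phi$ over $k$ is
\begin{equation}\label{eq:J}
J=R\sum_\nu c_{\mu,\nu}e^\nu\Big(\iota\,(z^{-d}-z^{d-2p})+\sum_{\ep\in A(d,\nu)}\frac{z^d-z^{d-2p}}{1+ze^\ep}\Big).
\end{equation}
\end{lem}

\begin{proof}
First take for $E$ a baby Verma module of $G'$, of arbitrary highest weight $\nu-\rho'$. Then $Z_\OO$ and $Z_\OO^-$ are deformed baby Verma modules of $\g$ for two positive systems. We factor $\phi$ as in \cite{AJS,PS}.

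Choose a real linear form on $X'$ which is positive on the positive roots of $G'$ and separates the weights of $V$. Extend it to $X$, and let its value on $\vp$ decrease from $+\infty$ to $-\infty$. This gives a chain of positive systems joining the two above. Each step reverses one simple root $\gamma$, together with $2\gamma$ if that is a root. Every root of $\n^+$ is reversed once. Put $q=2$, $p$ or $2p$ according as $\gamma$ is isotropic, even, or odd and non-isotropic. If $v,v'$ are the generators of two consecutive deformed baby Verma modules, of weights differing by $(q-1)\gamma$, we have maps
\[
\phi_\gamma(v)=e_\gamma^{q-1}v',\qquad\psi_\gamma(v')=f_\gamma^{q-1}v .
\]
By the PBW theorem their composites are $\phi$ and $\psi$, up to nonzero constants. All modules in the chain have the same character $C$. Their highest weights, shifted by the respective Weyl vectors, are congruent to $d\vp+\nu$ modulo $pX$.

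The maps $\phi_\gamma,\psi_\gamma$ are induced from rank one. There $\phi_\gamma$ is diagonal in the bases $f_\gamma^jv$ and $e_\gamma^{q-1-j}v'$, for $0\le j<q$, and $\psi_\gamma\phi_\gamma$ is multiplication by the last diagonal entry.

If $\gamma=\vp+\ep$ is isotropic, the entries are $1$ and $(d\vp+\nu,\gamma)+t(\vp,\vp)$. So $\phi_\gamma$ is invertible unless $\ep\in A(d,\nu)$. In that case the last entry has valuation $1$, and the cokernel has character $C/(1+e^\gamma)$.

For the one non-isotropic step, the commutation relations of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ show that the $j$-th entry is a unit times
\[
\prod_{1\le l\le j}(d+t-l)\qquad\text{or}\qquad\prod_{1\le l\le j,\ l\text{ odd}}(d+t-l/2),
\]
respectively. If $\iota=0$, these are all units. If $\iota=1$, the valuation is $1$ in the degrees at least $2d$ below the top, and $0$ in the others. The cokernel therefore has character $\iota\,C\,(z^{-2d}-z^{-2p})/(1-z^{-2p})$.

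Now $C=R\,(z^d-z^{d-2p})R'\ch E$, and every exponent in $R'\ch E$ is congruent to $\nu$ modulo $pX'$. Adding the contributions proves both assertions for baby Verma modules, with $R'\ch E$ in place of $\sum c_{\mu,\nu}e^\nu$.

By naturality, the assertion on $\psi\phi$ passes to simple quotients. So $\phi$ is injective for simple $E$, and hence for all $E$. By the snake lemma, $\ch\coker\phi$ is additive in $E$. Both sides of \eqref{eq:J} thus define $\Z[pX']$-linear maps from the Grothendieck group of $G'_1T'$-modules to $\mathcal K$. This group is free of rank $|X'/pX'|$ over $\Z[pX']$. The baby Verma modules with restricted highest weights are that many linearly independent elements. The two maps agree on them, and so they are equal.
\end{proof}

Keep $E=E_\mu$ restricted, and let $Z$ and $Z^-$ be the reductions modulo $t$. They belong to $\CC$. Using $(1+x)^{-1}+(1+x^{-1})^{-1}=1$, we obtain
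\begin{align}
\ch Z&=\chi(d)+z^{-p}\chi(p-d),\label{eq:Z}\\
J&=m\chi(d)-S(d)+z^{-p}\big(S(p-d)+\iota\,\chi(p-d)\big).\label{eq:J2}
\end{align}
Let $Z^j$ be the image of $\phi^{-1}(t^jZ_\OO^-)$ in $Z$.

\begin{lem}\label{lem:fil}
Put $n=m+\iota$.
\begin{enumerate}
\item We have $\sum_{j\ge1}\ch Z^j=J$, $Z^1=\rad Z$, $Z^n=\soc Z$ and $Z^{n+1}=0$.
\item The head and socle of $Z$ are simple. In the coordinates \eqref{eq:coord}, their characters are $\ch\hL(d,\mu)$ and $s\ch\hL(2p-d,\mu)$.
\item If $n=2$, then $\rad Z/\soc Z\cong\rad Z^-/\soc Z^-$, and
\begin{equation}\label{eq:key}
\ch\hL(d,\mu)-s\ch\hL(2p-d,\mu)=\ch Z-J .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The module $Z$ is generated by its top degree part $E$, which is simple. So its head is $\hL(d,\mu)$. Since $Z$ is free over $u(\n^-)$, every nonzero submodule contains the bottom degree part $\omega^-\otimes E$. So the socle is simple. The dual of the socle has top part $E^*\cong E$ in degree $\kappa-h$, and is therefore $\hL(2p-d,\mu)$. This character is $W'$-invariant, so $-1$ acts on it as $s$. This proves (2).

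The same reasoning applies to $Z^-$, with top and bottom interchanged. Hence the reductions $\bar\phi$ and $\bar\psi$ have the radicals as kernels and the socles as images. By Lemma~\ref{lem:sum}, there are weight bases in which $\phi$ is diagonal with entries $t^{a}$, $0\le a\le n$, and $\psi$ is diagonal with the corresponding entries $t^{n-a}$, up to a unit. This gives (1), because $Z^1=\ker\bar\phi$ and $Z^n=\operatorname{im}\bar\psi$.

If $n=2$, then $t^{-1}\phi$ induces an isomorphism $Z^1/Z^2\to\ker\bar\psi/\operatorname{im}\bar\phi$. Moreover $\ch Z-J=\ch(Z/Z^1)-\ch Z^2$. This gives (3).
\end{proof}

\subsection{Character formulas}

With $\la$ as in \eqref{eq:coord}, put $\ell(d,\mu)=\ch L(\la)$ if $L(\la)$ is finite dimensional, and $\ell(d,\mu)=0$ otherwise. Proposition~\ref{prop:st}(1) decides which case occurs.

\begin{thm}\label{thm:main}
Let $\mu-\rho'$ be dominant.
\begin{enumerate}
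\item If $m(d,\mu)=0$ and $0<d\le p$, then $\ell(d,\mu)=\chi(d,\mu)$.
\item If $m(d,\mu)=1$ and $0<d<p$, then
\[
\ell(d,\mu)+\ell(-d,\mu)=S(d,\mu).
\]
If moreover $\ell(-d,\mu)\ne0$, then $\ell(-d,\mu)=S(p-d,\mu)/Q$.
\item If $G$ has type $\D$ or $F(3|1)$ and $m(0,\mu)=2$, then $\ell(0,\mu)=\frac12S(0,\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $E_\mu=E_{\mu_0}\otimes E^{[1]}$ with $E_{\mu_0}$ restricted, then passing from $\mu_0$ to $\mu$ multiplies each of $\ell,\chi,S$ by $\ch E^{[1]}$. We may therefore assume that $E_\mu$ is restricted.

(1) By \eqref{eq:stat} we have $i(\la)=0$, so $\la$ is restricted. Since $n\le1$, Lemma~\ref{lem:fil} gives $\ell(d)=\ch Z-J$. This equals $\chi(d)$ by \eqref{eq:Z} and \eqref{eq:J2}.

(2) Here $n=2$, and we apply $\pi$ to \eqref{eq:key}. By \eqref{eq:Z} and \eqref{eq:J2}, the right side becomes $S(d)$.

By \eqref{eq:res}, either $(d,\mu)$ or $(d-p,\mu)$ is restricted. In the first case $\ch\hL(d)=\ell(d)$. In the second, $\ch\hL(d)=z^p\ell(d-p)$, while $\ell(d)=Q\,\ell(d-p)$ by Proposition~\ref{prop:st}. In both cases \eqref{eq:pi} gives $\pi(\ch\hL(d))=\ell(d)$.

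Likewise, either $(p-d,\mu)$ or $(-d,\mu)$ is restricted. In the first case $s\ch\hL(2p-d)=z^{-p}\ell(p-d)$ and $\ell(-d)=0$. In the second, $s\ch\hL(2p-d)=z^{-2p}\ell(-d)$. In both cases $\pi(s\ch\hL(2p-d))=-\ell(-d)$. The first formula follows.

Suppose that $\ell(-d)\neq0$. The first formula for $p-d$ reads
\[
Q\,\ell(-d)+\ell(d-p)=S(p-d).
\]
The highest weights attached to $-d$ and $d-p$ have degrees with sum $N-2-p$. So $\ell(d-p)\ne0$ would force $p=5$ and $N\ge7$. For $G(3)$ both degrees would be $0$. Then $d=5/2$ vanishes in $k$, contradicting $m=1$. For $F(3|1)$ the degrees would be $0$ and $1$, with the same $\mu$. This is excluded by Theorem~\ref{thm:F}, whose proof uses only Section~\ref{sec:res}. Hence $\ell(d-p)=0$.

(3) Again $n=2$. We have $A(0,\mu)=\{\pm\ep\}$, and one of $\vp\pm\ep$ is some $\beta_j$. So $i(\la)\ge1$, and $\la$ is restricted. The left side of \eqref{eq:key} is thus $(1-z^{-2p})\ell(0)$. Observe that
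\begin{equation}\label{eq:zero}
1-\frac1{1+ze^{\ep}}-\frac1{1+ze^{-\ep}}=\frac1{1+z^{-1}e^{-\ep}}-\frac1{1+ze^{-\ep}},
\end{equation}
and that this expression is unchanged by $\ep\mapsto-\ep$. By \eqref{eq:J}, the right side of \eqref{eq:key} is therefore $\frac12(1-z^{-2p})S(0)$.
\end{proof}

\begin{rem}\label{rem:reg}
A restricted weight has $-p<d\le p$. So Theorem~\ref{thm:main} and Proposition~\ref{prop:st} give the character of every simple $G$-module with $m\le1$. This includes all $\la$ such that $(\la+\rho,\alpha)\ne0$ for every even root $\alpha$. Indeed, two distinct positive isotropic roots either differ by a root of $G'$ or add up to $\theta$.
\end{rem}

\section{Characters of the supergroup of type $\D$}\label{sec:D}

\subsection{Restricted weights for $\D$}

In this section $p>2$ is arbitrary. We write $(d,a,b)$ for $d\delta+a\ep_1+b\ep_2$, and put $\La=\la+\rho=(d,a,b)$. The odd roots are $(\pm1,\pm1,\pm1)$, and $\rho=(-1,1,1)$. The square lengths of $\delta,\ep_1,\ep_2$ are nonzero and add up to zero. Hence, after a change of $\zeta$, Section~\ref{sec:char} applies with any of these three weights in the role of $\vp$.

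Call $\La$ \emph{atypical} if $m>0$, and \emph{typical} otherwise. Up to sign, two non-proportional odd roots differ in exactly one coordinate. So an atypical $\La$ has $m=1$, $2$ or $4$, according as none, one or all of its coordinates are divisible by $p$. No other case occurs.

By \eqref{eq:stat} and \eqref{eq:res}, the only restricted weight with $d<0$ is $\la=0$. The restricted weights are therefore those with $1\le a,b\le p$ such that one of the following holds:
\begin{itemize}
\item $\La$ is typical and $1\le d\le p$;
\item $\La$ is atypical, $0\le d\le p-1$, and $\La\ne(p-1,1,1)$;
\item $\La=(-1,1,1)$.
\end{itemize}

For $\La\in X$ and an odd root $\beta$, put
\[
\chi(\La)=R\sum_{w\in W}\sgn(w)e^{w\La},\qquad
B(\La,\beta)=R\sum_{w\in W}\sgn(w)\,w\Big(\frac{e^\La}{1+e^{-\beta}}\Big).
\]
Then $B(w\La,w\beta)=\sgn(w)B(\La,\beta)$, and
\begin{equation}\label{eq:B}
B(\La,\beta)=B(\La+\beta,-\beta),\qquad B(\La,\beta)+B(\La,-\beta)=\chi(\La).
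\end{equation}
Let $\Sigma^j$ be the $j$-th symmetric power of $k^2$, with $\Sigma^{-1}=0$. For $1\le a,b\le p$ we have $E_\mu=\Sigma^{a-1}\boxtimes\Sigma^{b-1}$. Hence $\chi(d,\mu)=\chi(\La)$, and $S(d,\mu)$ is the sum of the $B(\La,\beta)$ over the positive odd roots $\beta$ orthogonal to $\La$.

\subsection{Character computations}

An \emph{edge} is a pair $[\La,\beta]$, with $\beta$ an odd root, such that $(\La,\beta)=0$ and both $\La$ and $\La+\beta$ lie in $\{0,\dots,p\}^3$. It is \emph{principal} if $\La\in\Z\beta+pX$. For a non-principal edge, at most one coordinate of $\La$ is divisible by $p$.

\begin{prop}\label{prop:edge}
If $[\La,\beta]$ is a non-principal edge, then $B(\La,\beta)$ is the character of a simple $G$-module with restricted highest weight. If $\beta$ is positive and $a,b\ne0$, this module is $L(\La-\rho)$.
\end{prop}

\begin{proof}
If a coordinate of $\La$ equals $0$, the same coordinate of $\beta$ is $1$. We let the corresponding basis vector play the role of $\vp$, and apply Theorem~\ref{thm:main}(3) and \eqref{eq:zero}.

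For the other edges, \eqref{eq:B} allows us to assume that $\beta$ is positive, so that $d<p$. We use induction on $d$. If $0<d,a,b<p$, then Theorem~\ref{thm:main}(2) gives the result, since $(1,1,1)$ and $(p-1,1,1)$ lie only on principal edges. By the symmetry between $\ep_1$ and $\ep_2$, it remains to treat
\[
\La=(d,p,b),\qquad0<d,b<p,\qquad\beta=(1,-1,\tau),\quad\tau=\pm1 .
\]
The weight $\la=\La-\rho$ is restricted. The other positive odd root orthogonal to $\La$ is $\beta'=(1,1,\tau)$.

\smallskip
\emph{Step 1: reduction to two possibilities.} Put
\[
B_1=B(\La,-\beta')=B(\La-\beta',\beta'),\qquad B_2=B((d,0,b),-\beta).
\]
These are characters of restricted simple modules, by induction and by the first paragraph respectively. Put $Q_1=e^{p\ep_1}+e^{-p\ep_1}$. Then
\[
Q_1B_2=B(\La,-\beta)+B((d,-p,b),-\beta)=B(\La,-\beta)-B_1 .
\]
So \eqref{eq:J2} and \eqref{eq:B} give
\begin{equation}\label{eq:piJ}
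\pi(J)=B(\La,-\beta)+B(\La,-\beta')=2B_1+Q_1B_2 .
\end{equation}

The degrees of $Z$ lie between $d-1-2p$ and $d+1$. A composition factor with centre other than $0$ and $-p$ would be concentrated in the top or the bottom degree. It would then be a shift of the trivial module. This is impossible, since the top and bottom parts are simple $\g'$-modules of dimension $pb$. Thus $\pi$ selects the factors of centre $0$.

The right side of \eqref{eq:piJ} involves three distinct simple objects of $\CC$, with multiplicities $2,1,1$. By Lemma~\ref{lem:fil}(1), the factors of centre $0$ in $\rad Z$ have total character $uB_1+Q_1B_2$, where $u\in\{1,2\}$. If $u=1$, then
\[
\ch L(\la)=\chi(\La)-B(\La,-\beta)=B(\La,\beta),
\]
as required. If $u=2$, then
\begin{equation}\label{eq:bad}
\ch L(\la)=\chi(\La)-B(\La,-\beta)-B(\La,-\beta').
\end{equation}

\emph{Step 2: \eqref{eq:bad} fails if $b-\tau\ge1$.} The part of $Z$ of degree $h-1$ is the $\g'$-module
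\[
V\otimes E_\mu=(\Sigma^1\otimes\Sigma^{p-1})\boxtimes(\Sigma^b\oplus\Sigma^{b-2}).
\]
Let $M$ be its intersection with $\rad Z$. If \eqref{eq:bad} holds, then \eqref{eq:top} and \eqref{eq:Z} show that $M$ has the character of the nonzero summand $(\Sigma^1\otimes\Sigma^{p-1})\boxtimes\Sigma^{b-\tau-1}$. This summand is an isotypic component for the second $\mathfrak{sl}_2$ in $\g'$, so it equals $M$.

Since $\rad Z$ vanishes in degrees at least $h$, we have $\n^+M=0$. The quadratic Casimir element of $\g$ acts on $Z$ by a scalar. On $M$ it acts as a constant plus a linear combination, with nonzero coefficients, of the Casimir elements of the two factors of $\g'$. The second of these is scalar on $M$. Hence the Casimir element of $\mathfrak{sl}_2$ is scalar on $\Sigma^1\otimes\Sigma^{p-1}$, and every weight vector of this module is an eigenvector of $fe$. But if $x_+,x_-$ is the standard basis of $\Sigma^1$ and $y$ is a highest weight vector of $\Sigma^{p-1}$, then
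\[
fe(x_-\otimes y)=x_-\otimes y+x_+\otimes fy .
\]
This is a contradiction.

\smallskip
\emph{Step 3: \eqref{eq:bad} fails if $b=\tau=1$.} Here $(\La,\beta)=-(1+\zeta)d+\zeta=0$ forces $d\ge2$. Neither $\beta_1$ nor $\beta_2$ is orthogonal to $\La$. The reflections in these roots lead to the standard positive system for the choice $\vp=\ep_2$. For that system the shifted highest weight of $L(\la)$ is therefore still $\La$. The roots $\beta,\beta'$ are fixed by the exchange of the first and third coordinates. So Step~2 applies with $d$ and $b$ interchanged.
\end{proof}

\subsection{Simple characters for the supergroup $\D$}

\begin{thm}\label{thm:D}
Let $p>2$ and $\zeta\in k\setminus\{0,-1\}$. Let $\la\ne0$ be restricted, and write $\La=\la+\rho=(d,a,b)$.
\begin{enumerate}
\item If $\La$ is typical, then $\ch L(\la)=\chi(\La)$ and $\dim L(\la)=16\,dab$.
\item If $\La=(1,1,1)$, then $\ch L(\la)=B(\La,\La)-1$ and $\dim L(\la)=17$.
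\item Otherwise there is a root $\beta=(1,\tau_1,\tau_2)$ such that $[\La,\beta]$ is an edge. For any such root, put $(M_0,M_1,M_2)=2\La+\beta$. Then
\begin{align*}
\ch L(\la)&=B(\La,\beta),\\
\dim L(\la)&=M_0M_1M_2-\tau_1\tau_2M_0-\tau_2M_1-\tau_1M_2 .
\end{align*}
\end{enumerate}
Every simple $G$-module is the tensor product of one of these modules, or of the trivial module, with the Frobenius twist of a simple $SL_2^3$-module.
\end{thm}

\begin{proof}
The characters in (1) and (2) are given by Theorem~\ref{thm:main}, and the last assertion is Proposition~\ref{prop:st}.

In (3), take a positive odd root orthogonal to $\La$, and replace its coordinate by $-1$ wherever $\La$ has coordinate $p$. This produces an edge. Proposition~\ref{prop:edge} treats the non-principal edges, and Theorem~\ref{thm:main}(2) treats the principal ones with $m=1$. What remains is $\La=(0,p,p)$ with $\beta=\beta_1$. Here step 1 is stationary. Step 2 is not, since $(\beta_1,\beta_2)=-2$. So for $\vp=\ep_2$ the shifted highest weight is $\La+\beta_1=(1,p-1,p-1)$, which has $m=1$. Theorem~\ref{thm:main}(2) gives $\ch L(\la)=B(\La+\beta_1,-\beta_1)=B(\La,\beta_1)$.

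The dimension in (1) follows from Weyl's dimension formula. For the others, note that $B(\La,\beta)$ is the sum of the eight Weyl characters of $SL_2^3$ with shifted highest weights $\La+\frac12\beta+\eta$. Here $\eta=\frac12\sum\pm\gamma$, summed over the three positive odd roots $\gamma\ne\beta$. Each of these characters has dimension $\prod_{i=0}^2(\frac12M_i+\eta_i)$. The terms of odd order in $\eta$ cancel in the sum. For $i\neq j$ we have $\sum_\eta\eta_i\eta_j=-2\tau_i\tau_j$, where $\tau_0=1$. The formula follows.
\end{proof}

\begin{rem}
For $\zeta=1$ and $\La=(0,1,1)$ the formula gives $6$, the dimension of the natural module of $\mathfrak{osp}(4|2)$. For $\La=(0,p,p)$ it gives $4p^2-2$, whatever the value of $\zeta$.
\end{rem}

\section{Characters of the supergroups of type $G(3)$ and $F(3|1)$}\label{sec:GF}

\subsection{Weights with several atypical roots}

We reach weights with $m\ge2$ through the middle layer of the module $Z$ at a neighbouring weight.

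\begin{prop}\label{prop:mid}
Let $\mu-\rho'$ be dominant, $m(d,\mu)=1$ and $N\le h\le p-1$. Then $\chi(d,\mu)-S(d,\mu)$ is zero or the character of a simple $G$-module.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:st}, it suffices to take $E=E_\mu$ restricted and to show that the difference is zero or a restricted simple character.

The degrees of $Z$ lie strictly between $-2p$ and $p$, so its factors have centre $0$ or $-p$. By \eqref{eq:Z}, those of centre $0$ have total character
\begin{equation}\label{eq:ext}
\chi(d)=\sum_{j=0}^N\ch\big(\Sigma^{h-j}\boxtimes(\textstyle\bigwedge^jV\otimes E)\big).
\end{equation}
The weight $\la$ is restricted and $\ell(-d)=0$. So the head of $Z$ has character $S(d)$. The socle has centre $-p$, because it contains the degree $h-\kappa<-h$.

\smallskip
\emph{Step 1: a quotient with simple socle.} Let $f=f_\theta$. Let $F_j\subset Z$ be spanned by the vectors $f^iy_1\cdots y_lv$, where $l\le j$, the $y$'s are odd elements of $\n^-$, and $v\in E$. This is a filtration by $\g_{\bar0}$-submodules. The quotient $F_j/F_{j-1}$ is the outer tensor product of the baby Verma module of $\mathfrak{sl}_2$ of highest weight $h-j$ with $\bigwedge^jV\otimes E$. In particular, $Z/F_{N-1}$ maps onto the simple $\g_{\bar0}$-module $Y=\Sigma^{h-N}\boxtimes E$. Let $K$ be the image of the resulting map
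\[
Z\longrightarrow\Hom_{U(\g_{\bar0})}(U(\g),Y).
\]
The degrees of the target lie in $[-h,h]$. So all factors of $K$ have centre $0$.

The odd elements of degrees $-1$ and $1$ attached to $w\in V$ induce maps $F_j/F_{j-1}\to F_{j+1}/F_j$. Up to nonzero scalars, they send $f^i\otimes\xi\otimes v$ to
\[
f^i\otimes(w\wedge\xi)\otimes v\qquad\text{and}\qquad i\,f^{i-1}\otimes(w\wedge\xi)\otimes v .
\]
Suppose that $j<N$ and that an element of $F_j/F_{j-1}$ has a nonzero component with $i\le h-j$. Since $0<h-j<p$, one of these maps sends it to an element having a nonzero component with $i\le h-j-1$. By iteration we reach an element with nonzero image in $Y$. Hence the PBW basis vectors with $j$ odd factors and $i\le h-j$, for $0\le j\le N$, remain linearly independent in $K$. Comparison with \eqref{eq:ext} gives $\ch K=\chi(d)$.

Every nonzero submodule of $K$ maps onto $Y$. By \eqref{eq:ext}, $Y$ occurs once among the graded $\g_{\bar0}$-composition factors of $K$. So $K$ has a simple socle, which occurs in $K$ with multiplicity one.

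\smallskip
\emph{Step 2: $\rad K$ is self-dual.} For $M\in\CC$, let $M^\vee$ be its dual, twisted by a representative of $-1\in W$. This duality preserves characters, and so it fixes the simple objects. As $\soc Z$ is simple and contains the bottom part of $Z$, the module $Z^\vee$ is generated by its bottom part $E$. Comparing dimensions, we get $Z^\vee\cong Z^-$. By Lemma~\ref{lem:fil}(3), the module $H=\rad Z/\soc Z$ is self-dual.

Now $H$ maps onto $\rad K$, and all factors of the kernel have centre $-p$. Dually, $(\rad K)^\vee$ embeds in $H$, and it meets that kernel trivially. Therefore $(\rad K)^\vee\cong\rad K$.

If $\rad K\ne0$, its head is thus isomorphic to its simple socle. That factor has multiplicity one, so $\rad K$ is simple. Its character $\chi(d)-S(d)$ is $W$-invariant, so its highest weight is restricted.
\end{proof}

\begin{thm}\label{thm:wall}
Let $\la$ be restricted with $N-1\le h\le p-2$. Suppose that $m(d+1,\mu+\ep)=1$ for some $\ep\in A(d,\mu)$. For $\nu\in W'(\mu+\ep)+pX'$, write $A(d+1,\nu)=\{\ep_\nu\}$. Then some constituent $E_{\tilde\mu}$ of the virtual character $\sum_{w\in W'}\sgn(w)e^{w(\mu+\ep)}/R'$ satisfies
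\begin{equation}\label{eq:tilde}
\sum_\nu c_{\tilde\mu,\nu}e^{\nu-\ep_\nu}=\sum_\nu c_{\mu,\nu}e^\nu .
\end{equation}
For any such $\tilde\mu$ we have
\[
\ch L(\la)=\chi(d+1,\tilde\mu)-S(d+1,\tilde\mu).
\]
\end{thm}

\begin{proof}
Let $\Theta$ be the linear map $e^\nu/R'\mapsto e^{\nu-\ep_\nu}/R'$. For each constituent $E_{\tilde\mu}$, formula \eqref{eq:top} gives
\[
\chi(d+1,\tilde\mu)-S(d+1,\tilde\mu)=z^h\,\Theta(\ch E_{\tilde\mu})+(\text{lower degrees}).
\]
The top degree part of a simple $G$-module is a simple $G'$-module. So by Proposition~\ref{prop:mid}, $\Theta(\ch E_{\tilde\mu})$ is zero or an irreducible character of $G'$.

Since $\vp+\ep$ is isotropic, we have $\ep_{w(\mu+\ep)}=w\ep$. Hence $\Theta$ sends the given virtual character to the Weyl character of highest weight $\mu-\rho'$, in which $\ch E_\mu$ occurs once. Thus $\Theta(\ch E_{\tilde\mu})=\ch E_\mu$ for some constituent, which is \eqref{eq:tilde}. For any such constituent, the simple module supplied by Proposition~\ref{prop:mid} has highest weight $\la$.
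\end{proof}

\subsection{Simple characters for the supergroups $G(3)$ and $F(3|1)$}

\begin{thm}\label{thm:count}
There is an absolute constant $C$ with the following property. For every $p>3$, Theorems~\ref{thm:main} and~\ref{thm:wall} express $\ch L(\la)$ through irreducible characters of $G'$ for all but at most $C$ of the $p^3$ restricted weights of $G(3)$, and for all but at most $Cp$ of the $p^4$ restricted weights of $F(3|1)$.
\end{thm}

\begin{proof}
We may assume $p>7$. Identify the restricted weights with $X/pX$, on which the form is non-degenerate. We show that the weights not covered lie in a bounded number of affine subspaces of codimension three.

By Remark~\ref{rem:reg}, such a weight has two distinct positive isotropic roots $\beta=\vp+\ep$ and $\beta'=\vp+\ep'$ orthogonal to $\La=\la+\rho$. These are two independent conditions. Moreover, one of the hypotheses of Theorem~\ref{thm:wall} fails.

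Suppose that $(\La+\beta,\beta'')=0$ for a positive isotropic root $\beta''\ne\beta$. The product $(\beta,\beta'')$ is $-1$, $-3$ or $-4$ for $G(3)$, and $-\frac12$, $-1$ or $-\frac32$ for $F(3|1)$. So $(\La,\beta'')\ne0$, and $\beta''$ is not in the span of $\beta$ and $\beta'$. We have found a third independent condition.

Otherwise $h\notin[N-1,p-2]$. As $0\le h\le p-1+r$, the degree $h$ is then congruent to one of $-1,0,\dots,N-2$. This is a third independent condition, provided that we can choose $\ep'\ne-\ep$. If we cannot, then $m=2$ and $d=0$ in $k$. For $F(3|1)$ this case is covered by Theorem~\ref{thm:main}(3). For $G(3)$ it gives $2h\equiv5$, which is incompatible with the listed residues when $p>7$.
\end{proof}

\subsection{Simple modules for the supergroup $F(3|1)$ for $p\geq3$}\label{sec:Flist}

Let $\omega_1=\ep_1$, $\omega_2=\ep_1+\ep_2$ and $\omega_3=\frac12(\ep_1+\ep_2+\ep_3)$. All congruences below are modulo $p$.

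\begin{thm}\label{thm:F}
Let $p>2$, and let $G$ have type $F(3|1)$. The simple $G$-modules are the $L(\la)$ with $\la=a\omega_1+b\omega_2+c\omega_3+h\vp$, where $a,b,c,h\in\Z_{\geq0}$ satisfy one of the following conditions.
\begin{enumerate}
\item $h=0$ and $a\equiv b\equiv c\equiv0$.
\item $h=1$, and one of the following triples is congruent to zero:
\[
(2a+3,\ b,\ c),\qquad(2a+1,\ 2b+1,\ c),\qquad(a,\ 2b+3,\ c-1).
\]
\item $h=2$, and one of the following pairs is congruent to zero:
\begin{gather*}
(c,\ a+2b+3),\quad(2a+c+2,\ a-b),\quad(2a-c+2,\ 2a+b+3),\\
(b,\ 2a+c+4),\quad(2a-c,\ a+b+1),\quad(a,\ c).
\end{gather*}
\item $h=3$, and one of the following numbers is congruent to zero:
\[
2a+4b+3c+9,\quad2a+4b+c+7,\quad2a+c+3,\quad2a-c+1 .
\]
\item $h\ge4$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:st}, we must decide when at least $4-h$ steps are stationary. The numbers $P_j=-4(\la+\rho,\beta_j)$ are
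\begin{align*}
P_1&=2a+4b+3c+3h,&P_2&=2a+4b+c+3h-2,\\
P_3&=2a+c+3h-6,&P_4&=2a-c+3h-8 .
\end{align*}
They satisfy $P_1-P_2=P_3-P_4$. For $j<l$ put $g_{jl}=-4(\beta_j,\beta_l)$. Then $g_{14}=g_{23}=4$, and the other $g_{jl}$ equal $2$. By \eqref{eq:stat}, step $l$ is stationary exactly when $P_l+\sum g_{jl}\equiv0$, summed over the earlier stationary steps $j$.

There is a stationary step if and only if some $P_j\equiv0$. This gives (4).

If $j<l$ are the first two stationary steps, then $P_j\equiv P_l+g_{jl}\equiv0$. Call this condition $[jl]$. Conversely, suppose that $[jl]$ holds. If $j$ is the first stationary step, then a second one occurs at step $l$ or earlier. Otherwise the first stationary step is some $j'<j$, and we use $P_1-P_2=P_3-P_4$. For $j'=1$, the conditions $[23]$, $[24]$, $[34]$ imply $[14]$, $[13]$, $[12]$ respectively. For $j'=2$, the condition $[34]$ implies $[24]$. So there are again two stationary steps. The six conditions $[jl]$, in lexicographic order, are those of (3).

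If the first three stationary steps are $123$, $124$ or $134$, then $(P_1,\dots,P_4)$ is congruent to
\[
(0,-2,-6,-8),\qquad(0,-2,-4,-6),\qquad(0,-4,-2,-6),
\]
respectively. Conversely, these values make the indicated steps stationary, as $p\ne2$. The pattern $234$ would give $P_2\equiv0$ and $P_3\equiv P_4$. Then $P_1\equiv0$, a contradiction. For $h=1$ the three displayed values give (2).

Finally, all four steps are stationary exactly for the first displayed value. For $h=0$ this gives (1).
\end{proof}

\begin{rem}
For $p>3$ this is the list in the arXiv version of \cite{CSW}, except that the second and third pairs in (3) carry there the extra conditions $a\ge1$ and $c\ge2$. Both must be dropped. For example, $L((p-2)\omega_3+2\vp)$ is finite dimensional, because steps $1$ and $3$ are stationary, but it does not occur in that list.
\end{rem}

\end{document}
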